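\documentclass[prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\MP}{M_{\rm P}}

\begin{document}

\title{Upper bounds on the symmetry breaking scale from cosmological data in $U(1)_X$ Higgs inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the inflaton acquires its vacuum expectation value $v_\phi$ by the Coleman-Weinberg mechanism, one running coupling controls both the primordial spectrum and the symmetry breaking scale.
We show that in the classically conformal $U(1)_X$-extended Standard Model the tensor-to-scalar ratio and the spectral index obey $r>8(1-n_s)/[\ln(\phi_*/v_\phi)+2]$, where $\phi_*$ is the inflaton value at horizon exit.
At one loop and first order in slow roll, and under mild conditions on the couplings, this holds for arbitrary charges, kinetic mixing, nonminimal coupling $\xi$ and e-folding number $N$.
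The constant 2 cannot be lowered below $3/2$.
The inequality gives upper bounds on $v_\phi$ and on the $Z'$ boson mass in terms of observables alone.
For $\xi\geq10$ and $N\geq55$, present cosmic microwave background data require $v_\phi<1.2\times10^9$ GeV.
We also show that a $Z'$ boson above about 1 TeV implies $r>0.0057$ for every $\xi$ if $N\leq57$.
\end{abstract}

\maketitle

\section{Introduction}

Cosmic inflation \cite{Inflation} accounts for the primordial fluctuations, but the field that drove it has not been identified.
A Higgs field coupled nonminimally to gravity is an economical candidate \cite{BS}.
If that field also breaks a gauge symmetry by the Coleman-Weinberg mechanism \cite{CW}, as in the classically conformal extensions of the Standard Model \cite{IOO}, its potential contains no mass parameter.
The cosmic microwave background (CMB) and the particle spectrum then probe a single renormalization group (RG) trajectory at two distant scales.

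Kawai, Okada and Okada \cite{KOO} used this link in the $U(1)_X$-extended Standard Model.
They took the quartic coupling and its beta function at the Planck scale from a cosmological fit \cite{Rodrigues} with $\xi=100$ and $N=60$.
Integrating the RG equations numerically, for degenerate Majorana Yukawa couplings and no kinetic mixing, they obtained the $Z'$ boson mass and compared it with Large Hadron Collider (LHC) searches.
An earlier study of the model \cite{Oda} kept the quartic coupling constant during inflation.
For the $B-L$ case, a later analysis of reheating found $v_\phi\lesssim10^{12}$ GeV \cite{KO}.

It is well known that a growing quartic coupling raises $n_s$ and $r$ \cite{BKS,ORS,MR,Racioppi}, and recent data have renewed interest in this effect \cite{Gialamas,Wolf}.
In most of these works the rate of growth is a free parameter, and the lower limits found for $r$ in metric gravity are $0.002$--$0.003$ \cite{ORS,MR}.
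Very recently the $B-L$ model with explicit mass terms was scanned at $\xi>100$, with benchmark points at $r\simeq0.007$--$0.01$ \cite{Chakrabarty}.

In this paper we derive inequalities that hold over the whole parameter space of the classically conformal model, apart from two explicitly stated restrictions, and that need no fitted boundary conditions.
We first prove that the effective quartic coupling is a convex function of $\ln\phi$.
Since it must cross zero near the breaking scale, its rate of growth during inflation is bounded from below.
From this we obtain a relation between $n_s$, $r$ and $v_\phi$ that involves neither $\xi$ nor the reheating history, a stronger bound on $v_\phi$ at large $\xi$, and a lower limit on $r$.
To our knowledge these inequalities are new.
Our numerical bounds are direct evaluations of the closed formulas given below.

\section{Inflation in the classically conformal $U(1)_X$ model}

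We consider the Standard Model with an additional gauge symmetry generated by $X=x_HY+(B-L)$ \cite{ADH}.
Three right-handed neutrinos have Majorana Yukawa couplings $y_i$ to a singlet scalar $\Phi$ of charge 2, whose potential is $\lambda(\Phi^*\Phi)^2$.
The $U(1)_X$ gauge coupling $g$ and the mixing coupling $\widetilde g_1$ enter the RG equations through $z=x_H+\widetilde g_1/g$.
With $\kappa=1/(16\pi^2)$, and a prime denoting the derivative with respect to the logarithm of the scale, the 1-loop equations are \cite{KOO}
\begin{align}
g'&=\kappa Bg^3,\qquad B=12+\tfrac{32}{3}z+\tfrac{41}{6}z^2,\label{eq:g}\\
y_i'&=\kappa y_i\Big(y_i^2+\tfrac12\sum_jy_j^2-6g^2\Big),\label{eq:y}\\
\lambda'&=\kappa\Big(20\lambda^2+96g^4-\sum_jy_j^4\Big)-\Gamma\lambda,\label{eq:lam}
\end{align}
where $\Gamma=\kappa(48g^2-2\sum_jy_j^2)$.
As in \cite{KOO}, the Higgs portal and the Dirac neutrino Yukawa couplings are neglected, and the Higgs doublet vanishes along the inflaton trajectory.

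The inflaton is $\phi=\sqrt2\,{\rm Re}\,\Phi$.
Following \cite{KOO} we take the renormalization scale proportional to $\phi$ in the Jordan frame, and write $t=\ln\phi$.
The RG-improved action is
\begin{align}\label{eq:action}
S=\int d^4x\sqrt{-g}\left\{\frac{\MP^2+\xi\phi^2}{2}R-\frac{(\partial\phi)^2}{2}-\frac{\Lambda(t)}{4}\phi^4\right\},
\end{align}
with $\xi>0$, $\MP=2.435\times10^{18}$ GeV and
\begin{align}
\Lambda=\lambda G^4,\qquad(\ln G^4)'=\Gamma.
\end{align}
Here $G$ is the field renormalization factor in the Landau gauge (see e.g. \cite{DHW}).
It is normalized to unity at horizon exit of the pivot scale, which we mark by an asterisk.
The coefficients of $\phi^2R$ and of the kinetic term are held fixed during inflation.\footnote{The product $(\xi+\frac16)G^2$ runs only through scalar loops. The factor $G^4$, which is omitted in \cite{KOO}, thus accounts for the gauge and Yukawa running of $\lambda/\xi^2$ at large $\xi$. It shifts $\Lambda'/\Lambda$ by less than $10^{-3}$ for $g\simeq0.05$.}
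Inflation takes place at field values above the minimum, where $\Lambda>0$.

Let us introduce
\begin{align}
x=\frac{1}{1+\xi\phi^2/\MP^2},\quad b=\frac{\Lambda'}{\Lambda},\quad\rho=\frac{\Lambda''}{\Lambda'},\quad s=4x+b,
\end{align}
so that $x'=-2x(1-x)$ and $b'=\rho b-b^2$.
The Einstein frame potential $U=\Lambda\phi^4x^2/4$ satisfies $U'/U=s$.
The canonical field $\chi$ is given by
\begin{align}\label{eq:K}
\frac{\chi'^2}{\MP^2}\equiv K=\frac{1-x}{\xi}+6(1-x)^2,\qquad 2x\leq\frac{K'}{K}\leq4x.
\end{align}
To first order in slow roll,
\begin{align}
&r=16\epsilon=\frac{8s^2}{K},\qquad A_s=\frac{2U}{3\pi^2r\MP^4},\label{eq:r}\\
&N=\int_{t_e}^{t_*}\frac Ks\,dt,\label{eq:N}
\end{align}
where $\epsilon(t_e)=1$.
The spectral index $n_s=1-6\epsilon+2\eta$ is conveniently written in terms of $\delta\equiv1-n_s-r/8$,
\begin{align}\label{eq:delta}
K\delta=16x(1-x)+2b^2-2\rho b+s\frac{K'}{K}.
\end{align}
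The quantity $\delta$ is also the growth rate of $\ln\epsilon$ per e-fold.
Equations \eqref{eq:g}--\eqref{eq:delta} define our framework, and no further approximation enters the bounds below.

For the data we use $A_s=2.1\times10^{-9}$ and the analysis \cite{Balkenhol} of Planck, SPT, ACT and BICEP/Keck.
It gives $n_s=0.9682\pm0.0032$ from the CMB alone and $n_s=0.9728\pm0.0029$ when DESI is added, with $r<0.034$ and $r<0.035$ at 95\% C.L., respectively.
We adopt $r\leq0.035$ and the 2-$\sigma$ values
\begin{align}\label{eq:data}
n_s\leq0.9746\ \ (\text{CMB}),\quad n_s\leq0.9786\ \ (\text{CMB+DESI}).
\end{align}
These are separate limits and not a joint confidence region.

\section{Implications for low energy physics}

\subsection{RG flow and convexity of the quartic coupling}

Suppose that the potential has a Coleman-Weinberg minimum at $t=t_v$, so that $\Lambda'+4\Lambda=0$ there.
The breaking scale is $v_\phi=G(t_v)e^{t_v}$, and the masses are $M_{Z'}=2gv_\phi$ and $M_i=y_iv_\phi/\sqrt2$.
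We define
\begin{align}
a_i=\frac{y_i^2}{g^2},\quad S_k=\sum_ia_i^k,\quad h_i=6+B-a_i-\frac{S_1}{2}.
\end{align}
At the minimum $a_i=8M_i^2/M_{Z'}^2$.
Our first restriction is
\begin{align}\label{eq:C1}
S_2<96\quad\text{and}\quad h_i\geq0\qquad\text{at }t=t_v.
\end{align}
The first part is the usual stability condition of the Coleman-Weinberg vacuum.
It implies the second part whenever $B\geq10.25$, because $a_i+S_1/2\leq(11S_2/4)^{1/2}<\sqrt{264}$ by the Cauchy-Schwarz inequality.
This covers $z\geq-0.18$ and $z\leq-1.38$, including the $B-L$ model.
For any $z$ we have $B\geq964/123$, and \eqref{eq:C1} holds if no right-handed neutrino is heavier than $0.83M_{Z'}$.

Let us show that \eqref{eq:C1} persists at all higher scales.
From \eqref{eq:g} and \eqref{eq:y},
\begin{align}
a_i'&=-2\kappa g^2a_ih_i,\label{eq:a}\\
h_i'&=B'+2\kappa g^2\Big(a_ih_i+\tfrac12\sum_ja_jh_j\Big).
\end{align}
Kinetic mixing can only increase $B$, that is, $B'\geq0$ (see Appendix).
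The $h_i$ thus obey a linear system with nonnegative coefficients and a nonnegative source, and they remain nonnegative.
Consequently every $a_i$ is nonincreasing, $S_2<96$, and $S_1\leq\sqrt{3S_2}<17$.
In particular $0<\Gamma\leq48\kappa g^2$, so $G$ is increasing.

Equation \eqref{eq:lam} now reads
\begin{align}\label{eq:Lp}
&\Lambda'=\kappa(W+20E),\\
&W=G^4g^4(96-S_2),\qquad E=\Lambda^2/G^4.\nonumber
\end{align}
The function $W$ is positive, and its derivative can be written in two ways,
\begin{align}
W'&=(\Gamma+4\kappa Bg^2)W+4\kappa G^4g^6\sum_ia_i^2h_i\nonumber\\
&=4\kappa G^4g^6\left[96(B+12)-48S_1-6S_2-S_3\right].
\end{align}
The first line shows that $W'>0$.
The second then expresses $W'$ as a product of positive nondecreasing factors, so that $W''\geq0$.

Since $\Lambda'>0$, the coupling $\Lambda$ is negative at $t_v$ and has a unique zero $t_0$ between $t_v$ and $t_*$.
We set
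\begin{align}\label{eq:ell}
\ell=t_*-t_0,\qquad\text{so that}\qquad v_\phi<e^{t_v}<\phi_*e^{-\ell}.
\end{align}
To control the small term $E$ we impose a second restriction, which is a weak coupling condition at horizon exit,
\begin{align}\label{eq:C2}
96\zeta+48(B_*+1)\zeta^2\leq1,\qquad\zeta\equiv\kappa g_*^2\ell.
\end{align}
It holds, for example, if $g_*\leq0.1$, $B_*g_*^2\leq20$ and $\ell\leq40$.
This includes the values $g\simeq0.05$, $|x_H|\leq20$ used in \cite{KOO}.

We have $\Lambda''=\kappa[W'+20E(2b-\Gamma)]$ for $t>t_0$, and $\Lambda''(t_0)=\kappa W'>0$.
Suppose that $\Lambda''$ had a first zero at some $t_1\leq t_*$.
Convexity on $[t_0,t_1]$ would give $\Lambda\leq(t_1-t_0)\Lambda'$ at $t_1$, and hence $b\geq1/\ell$ and $\kappa g^2\leq\zeta b$ there.
Then $2b-\Gamma\geq(2-48\zeta)b>0$, so $\Lambda''(t_1)>0$, which is a contradiction.
Therefore
\begin{align}\label{eq:convex}
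\rho>0,\qquad b\geq\frac{1}{t-t_0}\geq\frac1\ell\qquad(t_0<t\leq t_*).
\end{align}
For a constant beta function $b=1/(t-t_0)$, which is the estimate used in \cite{KOO}.
Equation \eqref{eq:convex} shows that the running of the other couplings can correct it in one direction only.

We shall also need the third derivative.
Differentiating $\Gamma$ gives
\begin{align}
\Gamma'&=\kappa^2g^4(96B+24S_1-2S_1^2-4S_2)\nonumber\\
&\leq96(B+1)\kappa^2g^4.
\end{align}
Using $b'\geq-b^2$, $\kappa g^2\leq\zeta b$ and \eqref{eq:C2}, we find
\begin{align}
E''&=E\left[(2b-\Gamma)^2+2b'-\Gamma'\right]\nonumber\\
&\geq2b^2E\left[1-96\zeta-48(B_*+1)\zeta^2\right]\geq0.
\end{align}
Together with $W''\geq0$ this gives
\begin{align}\label{eq:third}
\Lambda'''\geq0\qquad(t_0<t\leq t_*).
\end{align}

\subsection{Breaking scale and $Z'$ boson mass}

\begin{table}[t]
\begin{tabular}{c|ccc|ccc}
&\multicolumn{3}{c|}{$n_s\leq0.9746$}&\multicolumn{3}{c}{$n_s\leq0.9786$}\\
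$r\leq$&$\ell>$&$v_\phi<$&$\overline M<$&$\ell>$&$v_\phi<$&$\overline M<$\\
\hline
0.035&3.8&$2\cdot10^{18}$&$2\cdot10^{16}$&2.8&$6\cdot10^{18}$&$4\cdot10^{16}$\\
0.020&8.1&$3\cdot10^{16}$&$9\cdot10^{13}$&6.5&$2\cdot10^{17}$&$5\cdot10^{14}$\\
0.010&18.3&$8\cdot10^{11}$&$2\cdot10^{9}$&15.1&$2\cdot10^{13}$&$6\cdot10^{10}$\\
0.007&27.0&$2\cdot10^{8}$&$3\cdot10^{5}$&22.4&$2\cdot10^{10}$&$3\cdot10^{7}$\\
0.006&31.8&$1\cdot10^{6}$&$2\cdot10^{3}$&26.5&$3\cdot10^{8}$&$5\cdot10^{5}$\\
\hline
\end{tabular}
\caption{Bounds from \eqref{eq:main}, \eqref{eq:v} and \eqref{eq:M}, valid for all $\xi$ and $N$.
Masses are in GeV and are rounded upward.
The first row is the present limit on $r$, and the others are possible future limits.}
\label{tab:all}
\end{table}

Inserting $K'/K\leq4x$ into \eqref{eq:delta}, we obtain
\begin{align}\label{eq:key}
K\delta\leq16x+4xb+2b^2-2\rho b,
\end{align}
where the last term is negative by \eqref{eq:convex}.
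Let us consider the ratio
\begin{align}
Q\equiv\frac{8(1-n_s)}{r}=1+\frac{K\delta}{s^2},
\end{align}
from which the nonminimal coupling drops out once \eqref{eq:key} is used.
If $b\geq4/3$, then
\begin{align}\label{eq:largeb}
2s^2-(16x+4xb+2b^2)=4x(8x+3b-4)\geq0
\end{align}
and $Q\leq3$.
If $b<4/3$, we substitute $4x=s-b$ and maximize over $s$.
With $u=1/b>3/4$,
\begin{align}
Q&\leq1+\frac{4+b}{s}-\frac{b(4-b)}{s^2}\leq1+\frac{(4+b)^2}{4b(4-b)}\nonumber\\
&=u+\frac74+\frac{1}{4u-1}.
\end{align}
The last expression increases with $u$, equals $13/4$ at $u=5/4$, and is smaller than $u+2$ beyond that point.
The data \eqref{eq:data} require $Q>4.8$.
Since $u\leq\ell$ by \eqref{eq:convex}, we conclude that $Q<\ell+2$, that is,
\begin{align}\label{eq:main}
r>\frac{8(1-n_s)}{\ell+2}>\frac{8(1-n_s)}{\ln(\phi_*/v_\phi)+2}.
\end{align}
This is our main result.
It holds whenever $Q>13/4$ and the restrictions \eqref{eq:C1}, \eqref{eq:C2} are met.

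The field value $\phi_*$ can also be eliminated.
Since $4xb+2b^2\leq2s^2$, Eq.~\eqref{eq:key} implies
\begin{align}
\Delta\equiv1-n_s-\frac{3r}{8}\leq\frac{16x}{K},
\end{align}
where $\Delta>0$ because $Q>3$.
By \eqref{eq:K}, $K/x=\phi^2/\MP^2+6(1-x)^2/x$, and therefore
\begin{align}\label{eq:phix}
\phi_*\leq\frac{4\MP}{\sqrt\Delta},\qquad\frac{1}{x_*}\leq2+\frac{8}{3\Delta}.
\end{align}
With \eqref{eq:ell} and $\ell>Q-2$ we obtain
\begin{align}\label{eq:v}
v_\phi<\frac{4\MP}{\sqrt\Delta}\exp\left[2-\frac{8(1-n_s)}{r}\right].
\end{align}

The scalar amplitude converts this into a bound on the masses.
Let us define
\begin{align}
\overline M^4\equiv M_{Z'}^4-\frac23\sum_iM_i^4=\frac16W(t_v)e^{4t_v}.
\end{align}
When all $M_i\leq M_{Z'}/2$, $\overline M$ differs from $M_{Z'}$ by less than 4\%.
As $W$ is increasing, \eqref{eq:Lp} gives $\Lambda_*\geq\kappa W(t_v)\ell$, while \eqref{eq:r} gives $\Lambda_*\phi_*^4=6\pi^2A_sr\MP^4/x_*^2$.
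Combining these with \eqref{eq:ell} and \eqref{eq:phix},
\begin{align}\label{eq:M}
\overline M<2\pi\MP\left(\frac{A_sr}{\ell}\right)^{1/4}\left(2+\frac{8}{3\Delta}\right)^{1/2}e^{-\ell}.
\end{align}
Here $\ell$ may be replaced by $Q-2$, and then only $A_s$, $n_s$ and $r$ remain.
Both \eqref{eq:v} and \eqref{eq:M} increase with $n_s$ and $r$, so observational upper limits can be inserted directly.
The results are listed in TABLE~\ref{tab:all}.
They are weak at the present limit on $r$, but improve exponentially as that limit is lowered.

The inequality \eqref{eq:main} is close to optimal.
At weak coupling $\rho\to0$ and $b_*\to1/\ell$.
If horizon exit occurs at $4x=b$, then \eqref{eq:delta} with $K'/K\geq2x$ gives $K\delta\geq4b+2b^2$, so that $Q\geq\ell+3/2$.
The constant 2 therefore cannot be replaced by anything smaller than $3/2$.
Such points lie in the observed range.
For instance, $\ell=10$ and $\xi=0.1$ give $n_s=0.970$, $r=0.021$ and $Q=11.6$.

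We note that \eqref{eq:main} and \eqref{eq:v} use only $K'/K\leq4x$ and $K\geq(1-x)/\xi$.
They thus hold also in the Palatini formulation of \eqref{eq:action}, where $K=(1-x)/\xi$.
In both formulations, $v_\phi\geq1$ TeV and $n_s\leq0.9786$ imply $r>0.004$ for any $N$.
The rest of this paper refers to the metric formulation.

\subsection{Constraints by present data at large $\xi$}

\begin{table}[t]
\begin{tabular}{l|ccc}
&CMB&CMB&CMB+DESI\\
\hline
$N\geq$&55&50&55\\
$\nu$&18.8&17.1&18.8\\
$C_1$&0.044&0.065&0.070\\
$\Psi_\nu(C_1)$&0.02523&0.02522&0.02111\\
$\Psi_\nu(0.164)$&0.0202&0.0223&0.0202\\
\hline
$\ell>$&22.7&15.3&14.2\\
$r<$&0.0084&0.0128&0.0125\\
$\sqrt\xi\,v_\phi<$&$3.8\cdot10^{9}$&$6.4\cdot10^{12}$&$2.2\cdot10^{13}$\\
$\overline M<$&$2.3\cdot10^{7}$&$4.6\cdot10^{10}$&$1.6\cdot10^{11}$\\
\hline
\end{tabular}
\caption{Bounds from the present data \eqref{eq:data} for $\xi\geq10$. Masses are in GeV.}
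\label{tab:large}
\end{table}

The present data become much more restrictive if $\xi$ is large and $N$ is bounded from below.
Let us take $\xi\geq10$ in this subsection.
It is useful to rescale the variables as
\begin{align}
&\omega=\frac{x}{1-x}=\frac{\MP^2}{\xi\phi^2},\qquad c=b(1+\omega),\nonumber\\
&p=4\omega+c,\qquad k=6+\frac{1+\omega}{\xi}.
\end{align}
Then $r=8p^2/k$, and \eqref{eq:key} implies
\begin{align}\label{eq:key2}
k\delta\leq16\omega(1+\omega)+4\omega c+2c^2-2\rho b.
\end{align}
The curvature $\rho$ is unknown, but it can be absorbed into the two constants
\begin{align}
A=4\omega_*-\tfrac12\rho_*b_*,\qquad C=b_*+\tfrac12\rho_*b_*\geq\frac1\ell.
\end{align}
At horizon exit \eqref{eq:key2} gives
\begin{align}\label{eq:ns}
k(1-n_s)\leq4A+2p^2+c^2.
\end{align}
As $c\leq p$, this implies $4A\geq k\Delta>0$.

From $r\leq0.035$ and $k\leq6.1+p/40$ we have $p<0.164$ at horizon exit.
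It follows that $A+C=4\omega_*+b_*<0.164$ and $\omega_*<0.041$.
Hence $c\leq1.041\,C$ and $p=A+C+b_*\omega_*\leq1.0103\,(A+C)$, where we used $b_*\omega_*\leq(A+C)^2/16$.
With $k\geq6$, Eq.~\eqref{eq:ns} becomes
\begin{align}\label{eq:ns2}
1-n_s\leq\tfrac23A+0.341(A+C)^2+0.181\,C^2.
\end{align}

Next we bound $N$.
Let $\tau=t_*-t\geq0$.
By \eqref{eq:third}, $\Lambda'$ lies above its tangent at $t_*$, and $0<\Lambda\leq\Lambda_*$ during inflation.
Thus
\begin{align}
b(t)\geq b_*(1-\rho_*\tau)\geq b_*-\tfrac12\rho_*b_*(e^{2\tau}-1).
\end{align}
Setting $w=Ae^{2\tau}$ and using $\omega=\omega_*e^{2\tau}$, we find $p\geq4\omega+b\geq w+C$ and $x\geq w/(4+w)$.
The integrand of \eqref{eq:N} is $K/s=(6+1/\xi-6x)/p$, so that
\begin{align}
N&\leq\int_A^\infty\frac{dw}{2w(w+C)}\left(6.1-\frac{6w}{4+w}\right)\nonumber\\
&=\frac{6.1}{2C}\ln\left(1+\frac CA\right)-\frac{3}{4-C}\ln\frac{4+A}{A+C}.
\end{align}
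The subtracted term exceeds $\frac34\ln(4/0.164)>2.39$.
Therefore, for any positive $\nu\leq2(N+2.39)/6.1$,
\begin{align}
A\leq A_\nu(C)\equiv\frac{C}{e^{\nu C}-1}.
\end{align}
The same function appears in the large-$\xi$ approximation of \cite{BKS}, which assumes a constant beta function.
Here it is a bound that includes the full running.

Let $\Psi_\nu(C)$ be the right hand side of \eqref{eq:ns2} with $A$ replaced by $A_\nu(C)$, so that $1-n_s\leq\Psi_\nu(C)$.
Since $A_\nu$ is positive and convex, $\Psi_\nu$ is convex.
If $\Psi_\nu$ is below the smallest allowed value of $1-n_s$ at both $C=C_1$ and $C=0.164$, the whole interval between them is excluded.
Then $C<C_1$ and $\ell>1/C_1$.
Moreover, $C+A_\nu(C)$ is increasing, so $r\leq\frac43p^2\leq1.361\,[C_1+A_\nu(C_1)]^2$.
The mass bounds follow from \eqref{eq:M} and from $\xi\phi_*^2/\MP^2=1/x_*-1\leq1+8/(3\Delta)$.

TABLE~\ref{tab:large} gives the endpoint values and the resulting bounds.
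For the CMB data, $\xi\geq10$ and $N\geq55$, we obtain
\begin{align}\label{eq:present}
v_\phi<1.2\times10^9\ {\rm GeV},\qquad\overline M<2.3\times10^7\ {\rm GeV}.
\end{align}
At $\xi=100$ this excludes the entire range $4.5\times10^{11}$--$3.7\times10^{16}$ GeV estimated for $v_\phi$ in \cite{KOO}.
We also find $b_*<0.044$, whereas the input of that work, quoted at the Planck scale, is $0.066\leq b\leq0.25$.
The difference is not surprising, since the central value of the underlying fit corresponds to $n_s=0.986$ \cite{Rodrigues}, more than 4-$\sigma$ above both present determinations.

The bound \eqref{eq:present} is nearly three orders of magnitude below that of \cite{KO}, and it is not restricted to $B-L$.
The two rest on different assumptions, however.
Reference \cite{KO} derives $N$ from a reheating model, while we assume a lower limit on $N$ and also restrict $\xi$.
As TABLE~\ref{tab:large} shows, our bound weakens considerably for smaller $N$ or when DESI is included.

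\subsection{Tensor modes and the LHC}

Let us return to arbitrary $\xi$ and ask how small $r$ can be for a given mass scale.
Suppose that $\ell\leq\bar\ell$ with $\bar\ell\geq3$, and define
\begin{align}
\bar b=1/\bar\ell,\qquad\sigma=\bar b-\bar b^2/4,\qquad q=\sqrt{12\epsilon}.
\end{align}
By \eqref{eq:convex}, $p\geq c\geq b\geq\bar b$ throughout inflation.
We shall show that
\begin{align}\label{eq:growth}
6\delta\leq q^2+4q-4\sigma\qquad\text{for }2\sigma\leq q\leq\sqrt{12}.
\end{align}

If $b\geq4/3$, Eq.~\eqref{eq:largeb} gives $6\delta\leq2q^2$.
This implies \eqref{eq:growth}, because the concave function $q(4-q)$ is at least $4\sigma$ at both ends of the interval.

If $b<4/3$, we drop the last term of \eqref{eq:key2} and write it as
\begin{align}
k\delta\leq p^2+4p-f(c),\qquad f(c)=c(4+p-2c).
\end{align}
We have $f(c)-f(\bar b)=(c-\bar b)[(4-b)(1+\omega)-2\bar b]\geq0$ and $f(\bar b)\geq4\sigma$.
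In terms of $\theta=\sqrt{6/k}\leq1$, for which $q=p\theta$, this gives $6\delta\leq q^2+4q\theta-4\sigma\theta^2$.
For $q\geq2\sigma$ the right hand side increases with $\theta$ up to $\theta=1$, and \eqref{eq:growth} follows.

Now $\ln q$ grows by $\delta/2$ per e-fold, and inflation ends at $q=\sqrt{12}$.
If $r\leq\bar r$ and $\bar q\equiv\sqrt{3\bar r/4}\geq2\sigma$, then
\begin{align}\label{eq:Nmin}
N\geq\int_{\bar q}^{\sqrt{12}}\frac{12\,dq}{q(q^2+4q-4\sigma)}=I(\bar q)-I(\sqrt{12}),
\end{align}
where $q_\pm=2\sqrt{1+\sigma}\pm2$ and
\begin{align}
I(q)=\frac{-12}{q_++q_-}\left[\frac{\ln(1-q_-/q)}{q_-}+\frac{\ln(1+q_+/q)}{q_+}\right].
\end{align}
As a check, the limit $\sigma\to0$ with $\bar r=0.00296$ gives $N\geq60.0$.
This reproduces the large-$\xi$ result for a constant quartic coupling \cite{Oda}.

Let us suppose that $\overline M\geq1$ TeV, $n_s\leq0.9786$ and $r\leq0.0057$.
Equation \eqref{eq:M} gives $\ell+\frac14\ln\ell<33.46$, and hence $\ell<32.6$.
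With $\bar\ell=32.6$ we have $\sigma=0.03044$, $q_-=0.03021$ and $\bar q=0.06538$, and \eqref{eq:Nmin} requires $N>57.3$.
We conclude that for every $\xi$,
\begin{align}\label{eq:floor}
r>0.0057\qquad\text{if}\quad\overline M\geq1\ {\rm TeV},\quad N\leq57.
\end{align}
The value $N=57$ is the upper end of the range adopted in \cite{Balkenhol}, and a substantially larger $N$ would need an epoch stiffer than radiation \cite{LL}.
For comparison, a constant quartic coupling allows $r=0.0033$ at $N=57$.

The region identified in \cite{KOO} as allowed by the LHC Run-2 and accessible to the High-Luminosity LHC has $M_{Z'}\simeq6$ TeV.
For $\overline M\geq5$ TeV the same computation gives $\ell<31$ and $r>0.0058$.
Planned CMB experiments aim at an uncertainty of about $10^{-3}$ in $r$ \cite{Balkenhol}.
They will therefore test this region, and also heavier or more weakly coupled $Z'$ bosons that no collider can reach.

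\subsection{Range of validity}

Some restriction like \eqref{eq:C1} is necessary.
For $z=-32/41$ and a single heavy neutrino with $S_2$ just below 96, one has $h_1<0$.
Then \eqref{eq:a} drives $S_2$ above 96 and the beta function changes sign.
This is the behavior used in the flatland scenario \cite{HIO}, and our bounds do not apply to it.

The choice of renormalization scale is essential.
If the scale is taken proportional to $\phi\sqrt x$, as in the Einstein frame prescription \cite{BMS}, the running freezes on the plateau and the bounds do not follow.
They also require the breaking to be radiative.
With explicit mass terms, as in \cite{Chakrabarty}, the coupling $\Lambda$ need not have a zero.

The size of the neglected terms can be estimated.
The portal coupling $\widetilde\lambda$ adds $2\kappa\widetilde\lambda^2$ to \eqref{eq:lam}.
At the minimum its relative size is $m_h^4/(3\overline M^4)$, where $m_h$ is the Higgs boson mass.
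This is below $10^{-4}$ for $\overline M\geq1$ TeV.
For small Yukawa couplings, the radiatively generated part contributes about $3(\kappa g^2z^2\ell)^2$, which is at most of order one percent for $|gz|\lesssim0.5$ at low energies.
Second order slow roll terms are expected to change $r$ and $1-n_s$ by a few percent.
Since the masses depend exponentially on these quantities, the tabulated mass bounds should be read as orders of magnitude beyond our framework.

Finally, classically conformal models may undergo strong supercooling \cite{ISS}, which lowers $N$.
This can invalidate the assumption behind TABLE~\ref{tab:large}, but it affects neither \eqref{eq:main} nor \eqref{eq:floor}.

\section{Final remarks}

We have studied the relation between the primordial spectrum and radiative symmetry breaking in $U(1)_X$ Higgs inflation.
The convexity of the effective quartic coupling leads to the nearly optimal inequality \eqref{eq:main}, and to upper bounds on the breaking scale and the $Z'$ boson mass that contain only observables.
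Present data already give the strong bound \eqref{eq:present} when $\xi$ and $N$ are large.
Combining it with \eqref{eq:floor}, the CMB data confine models with $\xi\geq10$, $55\leq N\leq57$ and $\overline M\geq1$ TeV to the window $0.0057<r<0.0084$.

The particle content entered \eqref{eq:main} only through the convexity of $\Lambda$.
The same inequality therefore applies to any inflaton with the action \eqref{eq:action} whose quartic coupling rises from zero with a nondecreasing beta function.
It would be interesting to determine which other gauge extensions of the Standard Model have this property.

\appendix
\section{1-loop running of the kinetic mixing}

General treatments of several $U(1)$ factors are given in \cite{dACQ}.
In our notation the equations of \cite{KOO} for the hypercharge coupling $g_1$ and the mixing coupling are
\begin{align}
g_1'&=\tfrac{41}{6}\kappa g_1^3,\\
\widetilde g_1'&=\kappa\left[Bg^2\widetilde g_1+\tfrac13gg_1^2(41z+32)\right].
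\end{align}
Together with \eqref{eq:g} they give
\begin{align}
z'=\left(\frac{\widetilde g_1}{g}\right)'=\frac{41}{3}\kappa g_1^2\left(z+\frac{32}{41}\right).
\end{align}
Completing the square in $B$, we find
\begin{align}
B&=\frac{964}{123}+\frac{41}{6}\left(z+\frac{32}{41}\right)^2,\\
B'&=\frac{82}{3}\kappa g_1^2\left(B-\frac{964}{123}\right)\geq0.
\end{align}

\end{document}
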